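\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Var}{\operatorname{Var}}

\title{Fluctuations in yes/no feedback games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A shuffled deck with $n$ types of cards, each repeated $m$ times, is guessed one card at a time, and the player learns only whether each guess was right. The limiting behaviour of the distribution of the score was known only for $m=1$ and for $n=2$. We treat the range $n\gg\sqrt m$, which contains both fixed $m$ and $m=n$. In contrast with complete feedback, the optimal score does not satisfy a central limit theorem: as $m\to\infty$ its variance is of order $m$, and none of its limit laws is normal. For the greedy strategy we find the limit law explicitly. For large $m$ it is that of a Brownian motion reweighted by its excursions below the maximum. We also prove that, when $n\geq\ln m$, the tail probabilities of every strategy are at most an absolute constant times those of a Poisson variable of mean $m$.
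\end{abstract}
\maketitle

\section{Introduction}
\subsection{Testing a psychic, one bit at a time}
In the experiments on extra-sensory perception run by J.\,B.\ Rhine, a subject guessed the cards of a deck with five copies of five symbols. Chance alone gives five correct guesses on average. Diaconis \cite{Dia78} pointed out that subjects often received feedback, sometimes by accident, and that feedback changes the meaning of chance. A subject who sees each card after guessing it can average $8.65$. One who only hears ``yes'' or ``no'' can average $6.65$ \cite{DG81,DGS22}.

An average does not tell the experimenter whether a given score is surprising. That takes the distribution of the score, preferably for every strategy the subject might be using. With complete feedback the optimal score is now known to be asymptotically normal \cite{OT23,DM26}. With yes/no feedback the optimal strategy is unknown, and even the chance that the next guess succeeds is a ratio of permanents. Ottolini and Tripathi \cite{OT23} observed that results on the fluctuations of this game were lacking beyond the case of distinct cards. They are the subject of this paper.

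\subsection{Model and main results}
A deck of $N=mn$ cards, with $m$ cards of each of $n$ types, is shuffled uniformly. In each round the player guesses the type of the top card and is told whether the guess is correct. The card is then discarded unseen. The \emph{score} $S$ is the number of correct guesses. Strategies may be randomized. A strategy is \emph{optimal} if it maximizes $\EE S$, and \emph{greedy} if it always guesses a type that is most likely given the past, with ties broken arbitrarily. Greedy strategies are not optimal in general \cite{DG81}. We write $\overline\Phi$ for the standard normal tail.

\begin{theorem}\label{thm:opt}
Let $m\to\infty$ and $n/\sqrt m\to\infty$. Let $S$ be the score of an optimal strategy, or of any strategy whose expected score is within $o(\sqrt m)$ of the maximum. There is an absolute constant $C$ such that:
\begin{itemize}
\item The variables $(S-m)/\sqrt m$ are tight, and eventually $m/C\leq\Var S\leq Cm$.
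\item Every subsequential limit $\xi$ of $(S-m)/\sqrt m$ has $\EE\xi\geq 1/C$ and
\[
e^{-x^2/2-Cx}\leq\PP(\xi\geq x)\leq C\,\overline\Phi(x),\qquad x\geq1.
\]
\item No subsequence of $S$, however centered and scaled, converges to a standard normal variable.
\end{itemize}
\end{theorem}

For the greedy strategy we identify the limit. The key is that, with high probability, the permanents can be replaced by the following \emph{record rule}.
\begin{quote}
Keep guessing the same type until at least a fraction $1/n$ of the guesses of that type have been correct. Then move to a type that has never been guessed.
\end{quote}
If no new type is left, the rule continues arbitrarily. Two limit objects arise.
\begin{enumerate}
\item Let $U_1<\dots<U_m$ be the order statistics of $m$ independent uniform points of $[0,1]$, and let $J$ be the first index with $U_J\leq J/m$. A \emph{block} is the interval $[0,U_J]$ with marks at $U_1,\dots,U_J$. Place independent blocks end to end, starting at $0$, and let $S_\infty$ be the number of marks in $[0,1]$.
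\item Let $W$ be a standard Brownian motion on $[0,1]$, with running maximum $M$. Let $\tau_1,\tau_2,\dots$ be the lengths of the components of $\{s\in[0,1]:W_s<M_s\}$, and let $\tau_*$ be the length of the one containing $1$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\exp\left(-\frac{(M_1-W_1)^2}{2(1-\tau_*)}\right)\prod_{i\geq1}(1-\tau_i)^{-1/2}.
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:greedy}
Let $n/\sqrt m\to\infty$. With probability tending to one, a greedy player follows the record rule for the whole game. Moreover, the greedy score $S$ has the following limits, in distribution and with all moments.
\begin{itemize}
\item If $m$ is fixed, then $S\to S_\infty$.
\item If $m\to\infty$, then $(S-m)/\sqrt m\to\xi$, where $\PP(\xi\in A)=\EE[\Lambda;\,W_1\in A]$. This law is not normal, and $\PP(\xi\geq x)\sim\sqrt e\,\overline\Phi(x)$ as $x\to\infty$.
\end{itemize}
\end{theorem}

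The last result is for the experimenter who does not know the subject's strategy.

\begin{theorem}\label{thm:poisson}
There is an absolute constant $C$ with the following property. If $n\geq\ln m$, then for every strategy and every integer $k\geq0$ with $|k-m|\geq\sqrt m$,
\[
\PP(S=k)\leq C\,e^{-m}\frac{m^k}{k!}.
\]
Consequently, if $Z$ is Poisson with mean $m$, then for all $k\geq0$,
\[
\PP(S\geq k)\leq C\,\PP(Z\geq k)\qquad\text{and}\qquad \PP(S\leq k)\leq C\,\PP(Z\leq k).
\]
\end{theorem}

\begin{remark}
For fixed $m$ and $n\to\infty$, a player who ignores the feedback and cycles through the types has an asymptotically Poisson score. So yes/no feedback can inflate the classical significance levels by at most a bounded factor, and only the constant can be improved. The player who always guesses the same type has $S=m$, so the local bound cannot hold at the center.
\end{remark}

\begin{remark}
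For fixed $m$, Theorem \ref{thm:poisson} shows that the score is tight. Since it is an integer, it cannot be asymptotically normal. Together with Theorem \ref{thm:opt}, this excludes a central limit theorem for the optimal score in the whole range $n\gg\sqrt m$. We do not prove that the optimal score has a \emph{unique} limit law; see Section \ref{sec:disc}.
\end{remark}

\subsection{Related literature}
The case $n=2$, where the two kinds of feedback coincide, goes back to Blackwell and Hodges \cite{BH57}. There the optimal score has a Rayleigh limit, see \cite{KP23}. The general game is due to Diaconis and Graham \cite{DG81}. For complete feedback, the optimal mean was studied further in \cite{DGHS22,HO23,OS23}. Ottolini and Tripathi \cite{OT23} proved a central limit theorem for fixed $m$, and Dey and Manthripragada \cite{DM26} extended it to arbitrary $m$ as $n\to\infty$.

For yes/no feedback and $m=1$, Diaconis and Graham found an optimal strategy, for which $\PP(S\geq k)=1/k!$ when $k\leq n$. This is the case $m=1$ of the law of $S_\infty$. For $m>1$ the literature concerns expectations. Diaconis, Graham, He and Spiro \cite{DGHS22} showed that the optimal mean is $m+O(m^{3/4}\log m)$ for large $n$, and gave an exponential bound for scores far above $m$. Diaconis, Graham and Spiro \cite{DGS22} proved the lower bound $m+\sqrt m/40$ for $n\geq8m$. Nie \cite{Nie22} proved the upper bound $m+500\sqrt m$ for $n\geq1200\sqrt m$. Luo \cite{Luo26} showed that the maximal mean is less than $(e-1)m$, and that the minimal mean is at least $m-3m^{3/4}$ for $n\geq m$. The permanents that define the greedy strategy are studied in \cite{CDGM81}. That strategy is described in \cite{DGS22} as impractical for a human player; Theorem \ref{thm:greedy} shows that for many types it only requires two counters.

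Several of our tools have precedents. The upper bound in Lemma \ref{lem:switch}(a) is \cite[Lemma 3.1]{DGHS22}, and the lower bound refines a switching argument of Luo \cite{Luo26}. Comparisons with independent types, and second moments summed over the types, are used in \cite{Nie22,Luo26}. Lemma \ref{lem:ahead} is suggested by Shepp's solution of the optimal stopping problem for the Brownian bridge \cite{She69}.

\section{Proofs}
The constants $C,c>0$ are absolute unless we say otherwise, and may change from line to line. A randomized strategy is a deterministic one chosen by a seed that is independent of the deck. We regard the seed as part of the history. Estimates that are uniform over deterministic strategies therefore hold for all strategies.

\subsection{Main idea}
Let $y_t\in\{0,1\}$ be the answer in round $t$. After $t$ rounds we use the following notation, usually without showing $t$.
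\begin{itemize}
\item Type $i$ has been guessed $g_i$ times, $h_i$ times correctly and $a_i=g_i-h_i$ times wrongly. We put $H=\sum_ih_i$, $\tau_i=g_i/N$ and $u_i=N-g_i$.
\item There are $k_i=m-h_i$ cards of type $i$ that have not been located. Each of them can lie in $r_i=N-H-a_i=u_i-(H-h_i)$ positions.
\item The \emph{surplus} of type $i$ is $x_i=h_i-g_i/n$, and $X_t=\sum_ix_i=H-t/n$. Thus $X_N=S-m$.
\end{itemize}
The record rule changes type exactly when $X_t=\max_{s\leq t}X_s$.

\begin{example}
Let $m=2$ and $n=3$, and let the deck be $(2,1,3,3,2,1)$ from the top. The record rule guesses $1,1,2,2,2,3$. The values of $3X_t$ are $-1,1,0,-1,1,0$, and the type changes after rounds $2$ and $5$.
\end{example}

We run the same strategy under three laws. The true game is $\PP$. In the \emph{pile game} $\PP^\circ$, each type has its own independently shuffled pile of $N$ cards, $m$ of them winning, and guessing $i$ means drawing the next card of pile $i$. Under $\QQ_\theta$ the answers are independent with mean $\theta$, and $\QQ=\QQ_{1/n}$.

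Theorem \ref{thm:poisson} comes from Bregman's bound on permanents, applied to the complete string of answers. Next we show that $\PP$ is close to $\PP^\circ$, whose density with respect to $\QQ$ is explicit. This density is small only when some surpluses are large. An optimal player drops a type before its surplus becomes large, so the right tail of the score is about as heavy as that of a standard normal variable. But the mean is positive, and Theorem \ref{thm:poisson} forbids the tail from shifting with it. No normal law behaves in this way.

One device is used twice. For an integer $w\geq1$, let $\mathcal M(w)$ consist of the first $2w$ rounds (or all of them, if there are fewer) in which the guessed type had been guessed fewer than $w$ times before. This set is \emph{predictable}: whether it contains round $t$ is known before $y_t$. Since a single type accounts for at most $w$ of these rounds,
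\begin{equation}\label{eq:minor}
\begin{gathered}
\text{if, at some time, the types other than $j$ have received at most $w$ guesses}\\
\text{in total, then all those guesses lie in $\mathcal M(w)$.}
\end{gathered}
\end{equation}

\subsection{A Poisson bound for all strategies}
In this subsection the strategy is deterministic, and all counts refer to the end of the game. They are functions of the string $y\in\{0,1\}^N$. Put $N'=N-H=\sum_ia_i=\sum_ik_i$, and call $j$ \emph{dominant} if $a_j>N'/2$. At most one type is dominant.

Write $\Po_\lambda(k)=e^{-\lambda}\lambda^k/k!$ and $(m)_h=m!/(m-h)!$. Stirling's formula and unimodality give
\begin{equation}\label{eq:pofacts}
\Po_\lambda(k)\leq\min\left(1,\ \frac C{\sqrt\lambda},\ \frac1{|k-\lambda|}\right).
\end{equation}
Also, $\lambda\max_k\Po_\lambda(k)$ is nondecreasing in $\lambda$. Indeed, the logarithmic derivative of $\lambda\Po_\lambda(k)$ is $(k+1)/\lambda-1$, which is positive at the mode $k=\lfloor\lambda\rfloor$.

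\begin{lemma}\label{lem:bregman}
Let $n\geq\ln m$, and let $y$ have $H\leq N/32$ ones and $\PP(y)>0$. Then
\[
\PP(y)\leq C\,\Po_m(H)\binom NH^{-1}L(y).
\]
Here $L=1$ if no type is dominant. If $j$ is dominant, then $L=\sqrt m\,\Po_\lambda(k_j)$ for some $\lambda$ with $0\leq\lambda-mr_j/N'\leq C$.
\end{lemma}

\begin{proof}
Regard the cards as distinguishable. After choosing the cards at the correctly guessed positions, we must place the others at the wrongly guessed ones. Hence
\begin{equation}\label{eq:per}
\PP(y)=\frac{\prod_i(m)_{h_i}}{N!}\operatorname{per}\mathsf A,
\end{equation}
where $\mathsf A$ is an $N'\times N'$ zero-one matrix having, for each $i$, $k_i$ rows with $r_i$ ones. Bregman's theorem \cite{Bre73} says that the permanent of a zero-one matrix is at most the product of $(r!)^{1/r}$ over its row sums $r$.

Let $\beta(r)=\ln(r!\,e^r/r^r)$. This function is increasing, and $\beta(r)\leq\min(r,1+\frac12\ln r)$. Bregman's bound reads
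\[
\frac{\operatorname{per}\mathsf A}{N'!}\leq\prod_{i:k_i\geq1}\left(\frac{r_i}{N'}\right)^{k_i}\exp\left(k_i\left(\frac{\beta(r_i)}{r_i}-\frac{\beta(N')}{N'}\right)\right).
\]
Since $\ln N\leq2n$, we have $m\beta(N')/N'\leq C$. For a non-dominant type the exponent is at most $2m\beta(N')a_i/N'^2$, and the sum of these bounds is at most $C$. Put $s_i=r_i/N'$ for such types. For a dominant type put $s_j=(r_j/N')e^{\beta(r_j)/r_j}$, or $s_j=0$ if $r_j=0$. Then $0\leq s_j-r_j/N'\leq2\beta(N')/N'\leq C/m$. We obtain
\[
\operatorname{per}\mathsf A\leq C\,N'!\prod_is_i^{k_i},\qquad\sum_i(1-s_i)\geq1-\frac Cm.
\]
Now insert the identity $(m)_hs^{m-h}=m^he^{-m(1-s)}\Po_{ms}(m-h)/\Po_m(m)$ in \eqref{eq:per}. This gives
\[
\PP(y)\leq C\,\Po_m(H)\binom NH^{-1}\prod_i\frac{\Po_{ms_i}(k_i)}{\Po_m(m)}.
\]
By the monotonicity noted above, a non-dominant factor is at most $1/s_i\leq e^{2a_i/N'}$. The product of these factors is at most $e^2$. Finally, $\Po_m(m)\geq c/\sqrt m$.
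\end{proof}

The factor $L$ can be large when one type receives nearly all the guesses. The next lemma will show that this is rare unless $H$ is close to $m$. Let $\UU$ be the uniform law on strings with $H$ ones, let $\theta=H/N$, and let $b_j=H-h_j$. Thus the types other than $j$ receive $u_j$ guesses, and $b_j$ of them are correct.

\begin{lemma}\label{lem:uniform}
For every integer $n\leq w\leq2N$ and every $z>0$,
\[
\UU\big(\exists j:\ u_j\leq w,\ |b_j-\theta u_j|\geq z\big)\leq C\,\frac{\max(H,m)}{z^2}\left(\frac wN\right)^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $V=\max(H,m)(w/N)^{3/4}$, so that $V\geq1$. Let $\omega_t=\UU(y_t=1\mid y_1,\dots,y_{t-1})$. This is the fraction of ones among the last $N-t+1$ entries, so $\EE_\UU(\omega_t-\theta)^2\leq\theta/(N-t+1)$. Let $D=\sum_{t\in\mathcal M(w)}|\omega_t-\theta|$. By Cauchy--Schwarz,
\[
D^2\leq\sum_{t\in\mathcal M(w)}(N-t+1)^{-1/4}\sum_{t=1}^N(N-t+1)^{1/4}(\omega_t-\theta)^2.
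\]
The first sum is at most $Cw^{3/4}$, so $\EE_\UU D^2\leq CV$.

Let $Y_i$ be the sum of $y_t-\omega_t$ over the rounds of $\mathcal M(w)$ in which $i$ is guessed. By orthogonality of martingale increments,
\[
\EE_\UU\Big(\sum_iY_i\Big)^2=\EE_\UU\sum_iY_i^2\leq2w\theta+\EE_\UU D\leq CV.
\]
If $u_j\leq w$, then \eqref{eq:minor} gives $|b_j-\theta u_j|\leq|\sum_iY_i|+\max_i|Y_i|+D$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Write $H$ for $k$, and let $d=|H-m|\geq\sqrt m$. Bounding the permanent in \eqref{eq:per} by $N'!$, and using $\sum_ih_i^2\geq H^2/n$, we get
\[
\PP(S=H)\leq\frac{m^H}{H!}\max_{(h_i)}\exp\Big(-\sum_i\frac{h_i(h_i-1)}{2m}\Big),\qquad\sum_ih_i(h_i-1)\geq H\Big(\frac Hn-1\Big).
\]
This proves the local bound for bounded $m$. So we may assume that $m$, and hence $n$, exceeds a large constant. It also proves the bound for $H>N/32$, since the sum in the exponent is then at least $\frac n{64}(\frac m{32}-1)\geq m$.

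Let $H\leq N/32$, and set $L=0$ on strings with $\PP(y)=0$. By Lemma \ref{lem:bregman}, it is enough to show that $\EE_\UU L\leq C$. Suppose $j$ is dominant. If $|k_j-mr_j/N'|\geq d/4$, then $L\leq8$ by \eqref{eq:pofacts}. Otherwise we use $b_j=H-m+k_j$ and $u_j=r_j+b_j$ to write
\[
b_j-\theta u_j=(1-\theta)\left[(H-m)\Big(1-\frac{r_j}{N'}\Big)+\Big(k_j-\frac{mr_j}{N'}\Big)\right].
\]
Since $r_j<N'/2$, this gives $|b_j-\theta u_j|\geq d/8$. We split this remaining event into three cases. We use $\max(H,m)\leq2d^2$, and $L\leq\min(\sqrt m,C\sqrt{N/r_j})$ from \eqref{eq:pofacts}.
\begin{itemize}
\item If $u_j\leq n$, Lemma \ref{lem:uniform} bounds the contribution to $\EE_\UU L$ by $C\sqrt m\cdot m^{-3/4}$.
\item If $u_j>n$ and $r_j\geq u_j/4$, choose $w\in\{2n,4n,8n,\dots\}$ with $w/2<u_j\leq w$. Each $w$ contributes at most $C(N/w)^{1/2}(w/N)^{3/4}$, and the sum over $w\leq2N$ is bounded.
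\item If $r_j<u_j/4$, then $b_j>3u_j/4$. Also $b_j<H-m+u_j/4$, because $k_j\leq r_j$. Hence $H>m$, $u_j<2d$ and $b_j\geq d$. By \eqref{eq:minor}, the set $\mathcal M(2d)$ contains at least $d$ ones. Under $\QQ_\theta$ this has probability at most $\binom{4d}d\theta^d\leq2^{-d}$. The law $\UU$ is $\QQ_\theta$ conditioned on an event of probability at least $c/\sqrt H$. So the contribution is at most $C\sqrt{mH}\,2^{-d}\leq Cd^22^{-d}$.
\end{itemize}
This proves the local bound. The tail bounds follow by summation, since $\PP(Z\geq k)\geq c$ for $k<m+\sqrt m$ and $\PP(Z\leq k)\geq c$ for $k>m-\sqrt m$.
\end{proof}

\subsection{Reduction to independent piles}
A \emph{state} consists of $k_i$ distinguishable cards of each type $i$, and $\sum_ik_i$ positions. Among the positions there are disjoint sets $A_i$, of size $a_i$, where type $i$ is forbidden. The other positions are \emph{free}. We assume that there is a free position and an admissible arrangement. In the true game, the unlocated cards are uniformly distributed over the admissible arrangements of a state, and the future positions are the free ones. Let $p_j$ be the probability that a given free position holds type $j$. Put $r_j=\sum_ik_i-a_j$ and $\kappa_j=k_j/r_j$.

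\begin{lemma}\label{lem:switch}
In every state the following hold.
\begin{enumerate}
\item[(a)] $(1-\max_i\kappa_i)\,\kappa_j\leq p_j\leq\kappa_j$.
\item[(b)] Suppose $\max_i\kappa_i<1$, $a_\nu=0$, $k_\nu=m$, and $a_j,k_j\geq1$. Then
\[
\frac{p_j}{p_\nu}=\frac{k_j}{m-a_jq_j},\qquad q_j=\frac{p'_\nu}{1-p'_j},
\]
where $p'$ refers to the state in which $a_j$ and $k_j$ are both decreased by one.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k_j\geq1$. Fix a free position $z$ and a card $\mathsf c$ of type $j$, and let $\rho=p_j/k_j$ be the probability that $\mathsf c$ is at $z$. Take $z'\in A_i$ with $i\neq j$. Exchanging the contents of $z$ and $z'$ is a bijection between $\{\mathsf c\text{ at }z\}$ and $\{\mathsf c\text{ at }z',\ z\text{ not of type }i\}$. Summing over the $r_j$ positions allowed for $\mathsf c$ gives
\[
1=r_j\rho+\sum_{i\neq j}\PP(\mathsf c\text{ in }A_i,\ z\text{ of type }i).
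\]
This proves the upper bound in (a). Conditioning on $\mathsf c$ being at $z'\in A_i$ produces a state with the same $k_i$ and $r_i$. By the upper bound in that state, the last sum is at most $\max_i\kappa_i$. This proves the lower bound.

For (b), fix a card $\mathsf c'$ of type $\nu$. Exchanging $\mathsf c$ and $\mathsf c'$ is a bijection between $\{\mathsf c'\text{ at }z\}$ and $\{\mathsf c\text{ at }z,\ \mathsf c'\text{ not in }A_j\}$. Hence $p_\nu/m=\rho(1-a_jq_j/m)$, where $q_j$ is the probability that a given $z'\in A_j$ holds type $\nu$, given that $\mathsf c$ is at $z$. Delete $\mathsf c$ and $z$, and view $z'$ as a free position conditioned not to hold type $j$. This gives the formula for $q_j$.
\end{proof}

In the pile game, a guess of $i$ succeeds with probability
\[
p_i^\circ=\frac{k_i}{u_i}=\frac1n-\frac{x_i}{u_i}.
\]
For $t<N$ this is a martingale. A draw from pile $i$ changes it by an amount with conditional variance $p_i^\circ(1-p_i^\circ)/(u_i-1)^2$.

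\begin{lemma}\label{lem:moments}
For every strategy, $\EE^\circ S\leq4m$, and $\PP^\circ(\max_{t<N}\max_ip_i^\circ>K/n)\leq2/K$ for $K\geq2$. At time $t<N$,
\begin{equation}\label{eq:drift}
\EE^\circ\sum_i\Big(p_i^\circ-\frac1n\Big)^2\leq\frac8{n(N-t)}.
\end{equation}
For every predictable set $\mathcal A$ of rounds,
\begin{equation}\label{eq:L2}
\EE^\circ\max_t\Big(\sum_{s\in\mathcal A,\ s\leq t}\big(y_s-\tfrac1n\big)\Big)^2\leq Cm.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the first type to be guessed $\lfloor N/2\rfloor$ times, if there is one. Before time $N$, every other type has $p_i^\circ\leq2/n$. The same is true of $J$ up to the moment it is identified, and from then on $p_J^\circ$ is a nonnegative martingale. This gives the maximal inequality, and it gives $\EE^\circ\max_ip_i^\circ\leq4/n$ at each time. Hence $\EE^\circ S\leq4m$, and the left side of \eqref{eq:drift} is at most $\sum_{s\leq t}4/(n(N-s)^2)$.

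The sum in \eqref{eq:L2} is a martingale of variance at most $4m$, plus a drift. By \eqref{eq:drift}, the total variation of the drift has $L^2$ norm at most $\sum_{t<N}\sqrt{8/(n(N-t))}\leq6\sqrt m$. Doob's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tv}
If $n/\sqrt m\to\infty$, then the total variation distance between the laws of the whole history under $\PP$ and $\PP^\circ$ tends to zero, uniformly over all strategies.
\end{lemma}

\begin{proof}
Fix $K\geq16$. Call a time $t<N$ \emph{good} if $p_j^\circ\leq K/n$ and $H-h_j\leq Ku_j/n$ for all $j$. We claim that all times are good with $\PP^\circ$-probability at least $1-C/K$.

Lemma \ref{lem:moments} handles the first condition. A failure of the second with $u_j\geq N/4$ forces $S>Km/4$, which has probability at most $16/K$. For a failure with $u_j<N/4$, let $w$ be the power of two with $w/2<u_j\leq w$. The other types have received at most $w$ guesses. So by \eqref{eq:minor}, $\mathcal M(w)$ contains more than $Kw/(2n)$ successes. Since $w<N/2$, the number of successes in $\mathcal M(w)$ is dominated by a binomial variable with parameters $2w$ and $2/n$. The probability is therefore at most $4w/n$. By Chebyshev's inequality it is also at most $64n/(K^2w)$. Summing the first bound over $w\leq n/K$ and the second over $w>n/K$ proves the claim.

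At a good time, $r_j=u_j(1+O(K/n))$, and so $\kappa_j\leq2K/n$ for all $j$. Lemma \ref{lem:switch}(a) gives $p_j=p_j^\circ(1+O(K/n))$. In particular, a history that is possible under $\PP^\circ$ stays possible under $\PP$ up to the first bad time. Stop both games at that time. Each round adds at most $(p_j^\circ-p_j)^2/(p_j(1-p_j))\leq CK^3/n^3$ to the relative entropy of $\PP^\circ$ with respect to $\PP$. The total is at most $CK^3m/n^2$. By Pinsker's inequality, the distance in the statement is at most $C/K+CK^{3/2}\sqrt m/n$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

By Cauchy--Schwarz, if $F$ is a function of the history and $n/\sqrt m\to\infty$, then
\begin{equation}\label{eq:transfer}
\EE F^2+\EE^\circ F^2\leq Cm\quad\Longrightarrow\quad\EE F=\EE^\circ F+o(\sqrt m).
\end{equation}
By Theorem \ref{thm:poisson} and \eqref{eq:L2}, this applies to $F=S-m$ for every strategy.

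Next we compute the density of the pile game. Let $\Bi(u,k)=\binom ukn^{-k}(1-1/n)^{u-k}$. A pile produces a given sequence of $g$ answers containing $h$ wins with probability $\binom{N-g}{m-h}/\binom Nm$. Thus, for a history $y$ of any length,
\begin{equation}\label{eq:density}
\frac{\PP^\circ(y)}{\QQ(y)}=\prod_i\frac{\Bi(u_i,k_i)}{\Bi(N,m)}.
\end{equation}

\begin{lemma}\label{lem:density}
Fix $K,\delta>0$ and let $m,n\to\infty$. Uniformly over histories of length $t\leq N$ with $\max_i\tau_i\leq1-\delta$, $\sum_ix_i^2\leq Km$ and $|X_t|\leq K\sqrt m$,
\[
\ln\frac{\PP^\circ(y)}{\QQ(y)}=-\frac12\sum_i\left(\ln(1-\tau_i)+\frac{x_i^2}{m(1-\tau_i)}\right)+o(1).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$ and $\delta$. Stirling's formula gives
\[
\ln\Bi(u,k)=-\tfrac12\ln\big(2\pi k(1-k/u)\big)-uD(k/u\,\|\,1/n)+\varepsilon(u)-\varepsilon(k)-\varepsilon(u-k),
\]
where $D$ is the relative entropy of two Bernoulli laws and $\varepsilon(v+1)-\varepsilon(v)=O(v^{-2})$. The $\varepsilon$ terms contribute $\sum_iO(g_i/N^2+h_i/m^2)=O(1/m)$ to the logarithm of \eqref{eq:density}.

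Put $w_i=x_i/(m(1-\tau_i))=O(m^{-1/2})$. Then $k_i=m(1-\tau_i)(1-w_i)$ and $k_i/u_i=(1-w_i)/n$. The logarithmic terms contribute
\[
-\frac12\sum_i\ln(1-\tau_i)+\frac{n-2}{2(n-1)}\sum_iw_i+O\Big(\sum_iw_i^2\Big).
\]
Here $\sum_iw_i^2=O(1/m)$, and $m\sum_iw_i=X_t+\sum_ix_i\tau_i/(1-\tau_i)=O(\sqrt m)$. Finally, Taylor's formula gives
\[
u_iD(k_i/u_i\,\|\,1/n)=\frac{x_i^2}{2m(1-\tau_i)}\big(1+O(m^{-1/2}+n^{-1})\big).\qedhere
\]
\end{proof}

We will also use a simple fact about one pile. After $t$ draws its surplus $x$ is a centered hypergeometric variable. For $t=\lfloor N/2\rfloor$ and $n\geq2$, its variance is of order $m$ and its fourth moment is $O(m^2)$. By H\"older's inequality,
\begin{equation}\label{eq:half}
\EE^\circ|x|\geq c\sqrt m\qquad(t=\lfloor N/2\rfloor).
\end{equation}

\subsection{The optimal strategy}
Throughout this subsection we work under the hypotheses of Theorem \ref{thm:opt}. Say that a type is \emph{ahead} from the first time its surplus is at least $7\sqrt m$ until the end of the game. Let $\mathcal A$ be the set of rounds in which the guessed type is already ahead, and let $T=|\mathcal A|$. The following lemma is all we need to know about the strategy.

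\begin{lemma}\label{lem:ahead}
$\EE^\circ T=o(N)$.
\end{lemma}

\begin{proof}
We first show that guesses of a type that is ahead lose on average. For every strategy,
\begin{equation}\label{eq:loss}
\EE^\circ\sum_{t\in\mathcal A}\Big(y_t-\frac1n\Big)\leq-\frac{\sqrt m}N\,\EE^\circ T+7.
\end{equation}
Consider the first $N-n$ rounds. Suppose that $j$ becomes ahead during them, at a moment when $u_j=u_0$ and $p_j^\circ=p_0$. Then
\[
p_0-\frac1n\leq-\frac{7\sqrt m}{u_0}\leq-\frac7{\sqrt{nu_0}}.
\]
From then on put $z=p_j^\circ-p_0$ and $\Psi=\sqrt n\,u_j^{3/2}z^2$. Before a further draw from pile $j$ we have $u=u_j\geq n+1$ and $p_j^\circ\leq1/n+|z|$. Since $u^{3/2}-(u-1)^{3/2}\geq\sqrt u$, the conditional mean $\Delta$ of the increment of $\Psi$ satisfies
\[
z+\Delta\leq z+\frac{\sqrt n\,p_j^\circ}{\sqrt{u-1}}-\sqrt{nu}\,z^2\leq2|z|-\sqrt{nu}\,z^2+\frac{\sqrt2}{\sqrt{nu}}\leq\frac3{\sqrt{nu}}.
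\]
Let $T_j$ be the number of these further draws. Note that $\sum_{s<T_j}(u_0-s)^{-1/2}\leq2T_j/\sqrt{u_0}$, and that $\Psi$ starts at zero and stays nonnegative. So the expected sum of $z$ over these draws is at most $6\,\EE^\circ[T_j/\sqrt{nu_0}]$. The expected sum of $p_j^\circ-1/n$ is therefore at most
\[
-\EE^\circ\big[T_j/\sqrt{nu_0}\big]\leq-\sqrt m\,\EE^\circ T_j/N.
\]
We have $\sum_jT_j\geq T-n$. By \eqref{eq:drift}, the last $n$ rounds contribute at most $6$ to the left side of \eqref{eq:loss}. This proves \eqref{eq:loss}.

Now consider a second player, who runs the given strategy on a simulated history. When it asks for a type that is not ahead in that history, she guesses that type and passes on the answer. When it asks for a type $j$ that is ahead, she guesses a uniformly random type and ignores the answer. She then feeds the strategy an artificial answer, which is ``yes'' with probability $k_j/u_j$, computed from the simulated history. Let $S'$ be her score when each ignored round is counted as $1/n$.

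In the true game a uniformly random guess is correct with probability exactly $1/n$. So $S'$ differs from her actual score by a centered martingale of variance at most $m$. Hence $\EE S'\leq\EE S+o(\sqrt m)$ by near-optimality, and $\EE(S'-m)^2\leq Cm$ by Theorem \ref{thm:poisson}.

In the pile game, her ignored draws may be taken from the bottoms of the piles without changing any law. This is because unseen cards are exchangeable and no pile is used more than $N$ times. Thus the simulated history has exactly the law of the given strategy under $\PP^\circ$, and $S'-m$ is distributed as $\sum_{t\notin\mathcal A}(y_t-1/n)$. By \eqref{eq:L2} we may apply \eqref{eq:transfer} to $S'-m$. Together with \eqref{eq:loss}, this gives
\[
\frac{\sqrt m}N\,\EE^\circ T-7\leq\EE^\circ S'-\EE^\circ S=\EE S'-\EE S+o(\sqrt m)\leq o(\sqrt m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
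Theorem \ref{thm:poisson} gives tightness and bounds on all moments of $(S-m)/\sqrt m$. With the central limit theorem for $Z$, it also gives $\PP(\xi\geq x)\leq C\overline\Phi(x)$.

For the mean we use the halfway strategy of \cite{DGS22}. Guess type $1$ for $\lfloor N/2\rfloor$ rounds. Then switch to type $2$ if $x_1>0$, and keep type $1$ otherwise. In the pile game its expected score is $m+\EE^\circ x_1^+\geq m+c\sqrt m$, by \eqref{eq:half}. By \eqref{eq:transfer} and near-optimality, $\EE\xi\geq c$.

We turn to the lower bound on the tail. Fix a large $\lambda$, and let $\QQ'=\QQ_\theta$ with $\theta=(1+\lambda/\sqrt m)/n$. Let $\zeta$ be the first time at which one of
\[
\text{(i) }\sum_ix_i^2\geq160\lambda m,\qquad\text{(ii) }\max_i\tau_i\geq\frac12,\qquad\text{(iii) }\Big|X_t-\lambda\sqrt m\,\frac tN\Big|\geq3\sqrt m
\]
holds, with $\zeta=N$ if none ever does. Lemma \ref{lem:density} applies to histories stopped at $\zeta$, and gives $\ln(\PP^\circ/\QQ)\geq-C\lambda$ for large $m$. On the same histories, expanding the logarithm gives
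\[
\ln\frac{\QQ'}{\QQ}=\frac{\lambda X_\zeta}{\sqrt m}-\frac{\lambda^2\zeta}{2N}+o(1)\leq\frac{\lambda^2}2+3\lambda+o(1).
\]
Hence
\begin{equation}\label{eq:tilt}
\PP^\circ\geq e^{-\lambda^2/2-C\lambda}\,\QQ'\qquad\text{on histories stopped at }\zeta.
\end{equation}
By \eqref{eq:tilt} and Lemma \ref{lem:ahead}, the $\QQ'$-expected number of rounds of $\mathcal A$ up to time $\zeta$ is $o(N)$.

Under $\QQ'$, a guess of $j$ increases $\sum_ix_i^2$ on average by at most $2\lambda x_j/(n\sqrt m)+2/n$. This is at most $(14\lambda+2)/n$ outside $\mathcal A$. It is $O_\lambda(1/n)$ in every round up to $\zeta$. So at time $\zeta$,
\[
\EE_{\QQ'}\sum_ix_i^2\leq(14\lambda+2+o(1))m\leq16\lambda m,
\]
and (i) holds at $\zeta$ with probability at most $1/10$. By Kolmogorov's inequality, (iii) occurs with probability at most $2/9$. The processes $x_i-\lambda\sqrt m\,\tau_i$ are $\QQ'$-martingales whose second moments sum to at most $2m$. If (ii) holds and (i) does not, one of them is below $-(\lambda/2-\sqrt{160\lambda})\sqrt m$. This has probability at most $1/10$ once $\lambda$ exceeds an absolute constant.

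So with $\QQ'$-probability at least $1/2$ none of the three conditions occurs, and then $X_N\geq(\lambda-3)\sqrt m$. By \eqref{eq:tilt} and Lemma \ref{lem:tv},
\[
\PP(\xi\geq\lambda-3)\geq\tfrac12e^{-\lambda^2/2-C\lambda}.
\]
This is the required bound for large $x$. It extends to all $x\geq1$ by increasing $C$. Since $\EE\xi\leq C$, it also shows that $\Var\xi\geq c$ for every limit $\xi$. As the moments converge, $\Var S\geq cm$ eventually.

Finally, suppose that some $\xi$ is normal. The two tail bounds force its variance to be one. Its mean $\mu$ is positive, so $\overline\Phi(x-\mu)/\overline\Phi(x)\to\infty$, which contradicts the upper bound. Every subsequence thus has a further subsequence with a nondegenerate, non-normal limit. The convergence of types theorem excludes a normal limit under any other normalization.
\end{proof}

\subsection{The greedy strategy}
Lemma \ref{lem:switch}(a) is not precise enough to tell which type is most likely. Two applications of part (b) are.

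\begin{lemma}\label{lem:compare}
For all $K,\delta>0$ there is a $\gamma$ such that the following holds when $n\geq\sqrt m$ and $n$ is large. Consider a time $t<N$ in the true game at which $\max_i\tau_i\leq1-\delta$, $\sum_i|x_i|\leq K\sqrt m$, and some type $\nu$ has not been guessed. If
\[
|g_j-nh_j|>\gamma h_j/\sqrt m,
\]
then $p_j-p_\nu$ is nonzero and has the sign of $g_j-nh_j$.
\end{lemma}

\begin{proof}
Constants may depend on $K$ and $\delta$. We have $H=O(m)$, so $r_i\geq\delta N/2$ for all $i$. In the present state, and in those obtained from it by the reductions below, Lemma \ref{lem:switch}(a) therefore gives $p_i=O(1/n)$ and $p_\nu=1/n+O(1/n^2)$.

If $a_j=0$ or $k_j=0$, then $g_j-nh_j<0$. Also $p_j<p_\nu$, because $p_j=p_\nu k_j/m$ in both cases. Assume now that $a_j,k_j\geq1$. By Lemma \ref{lem:switch}(b), $p_j-p_\nu$ has the sign of $a_j-h_j/q_j$, where
\[
\frac1{q_j}=\sum_{i\neq j}\frac{p_i'}{p_\nu'}.
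\]
Apply (b) again in the primed state. It gives $p_i'/p_\nu'=k_i/(m-a_iq_i')$ with $q_i'=1/n+O(1/n^2)$. If $a_i=0$ or $k_i=0$, the same formula holds with $q_i'=1/n$. The denominator is at least $\delta m/2$, so
\[
\frac{p_i'}{p_\nu'}-1=\frac{a_iq_i'-h_i}{m-a_iq_i'}=O\left(\frac{|x_i|+h_i/n+a_i/n^2}m\right).
\]
Summing over $i\neq j$ gives $1/q_j=n-1+O(m^{-1/2}+n^{-1})=n-1+O(m^{-1/2})$. Thus $a_j-h_j/q_j=g_j-nh_j+O(h_j/\sqrt m)$.
\end{proof}

We analyze the record rule in the pile game with an unlimited supply of piles. Lemmas \ref{lem:moments} and \ref{lem:density} hold there without change. Let $h(t)$ be the number of wins in the first $t$ cards of a pile. The rule leaves the pile after $\ell=\min\{t\geq1:nh(t)\geq t\}$ draws, and $\ell\leq N$.

We use Tak\'acs's ballot theorem \cite{Tak67}. It says that if $v_1,\dots,v_t$ are exchangeable nonnegative integers with sum $s$, then $v_1+\dots+v_r<r$ for all $r\leq t$ with probability $(1-s/t)^+$. For a pile, with surplus $x$ after $t$ draws, it gives
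\begin{equation}\label{eq:ballot}
\PP^\circ(\ell>t\mid h(t))=\Big(1-\frac{nh(t)}t\Big)^+,\qquad\PP^\circ(\ell>t)=\frac n{2t}\,\EE^\circ|x|.
\end{equation}
By \eqref{eq:half}, $\PP^\circ(\ell\geq N/2)\geq c/\sqrt m$. The game ends before a third such pile is opened. So the number $R$ of piles opened satisfies $\EE^\circ R\leq C\sqrt m$. Whether a pile is opened depends only on the earlier piles. Hence, for any property of a single pile,
\begin{equation}\label{eq:wald}
\PP^\circ(\text{some opened pile has the property})\leq C\sqrt m\ \PP^\circ(\text{one given pile has it}).
\end{equation}
Fix $\delta\in(0,1/2)$. At $t=\lfloor(1-\delta)N\rfloor$ we have $\EE^\circ x^2\leq C\delta m$ for large $N$. Therefore \eqref{eq:ballot} and \eqref{eq:wald} give
\begin{equation}\label{eq:long}
\PP^\circ\big(\text{some opened pile has }\ell>(1-\delta)N\big)\leq C\sqrt\delta.
\end{equation}

\begin{lemma}\label{lem:record}
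If $n/\sqrt m\to\infty$, then with probability tending to one a greedy player follows the record rule for the whole game.
\end{lemma}

\begin{proof}
Fix $K$ and $\delta$, and take $\gamma$ from Lemma \ref{lem:compare}. Say that a pile has a \emph{close call} if, for some $h\geq1$, its $h$-th win comes at a draw $t\leq\min(\ell,(1-\delta)N)$ with $|t-nh|\leq\gamma h/\sqrt m$.

Fix such $h$ and $t$. Eventually $\gamma\sqrt m\leq n/2$, so $|t-nh|\leq n/2$. The event requires three things.
\begin{itemize}
\item First, $h(t-1)=h-1$. By \eqref{eq:density} this has probability
\[
\Bi(t-1,h-1)\,\frac{\Bi(N-t+1,m-h+1)}{\Bi(N,m)}\leq\frac{C}{\sqrt{\delta h}}.
\]
\item Second, $\ell>t-1$. By \eqref{eq:ballot} this has conditional probability at most $8/h$.
\item Third, draw $t$ is a win. This has conditional probability at most $1/(\delta n)$.
\end{itemize}
So a close call has probability at most
\[
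\frac{C}{\delta^{3/2}n}\sum_{h\leq m}\Big(1+\frac{2\gamma h}{\sqrt m}\Big)h^{-3/2}=O_{K,\delta}(1/n).
\]

Let $\mathcal E$ be the following event for the record rule: $R<n$, $\max_t|X_t|\leq K\sqrt m/3$, every $\tau_i$ stays at most $1-\delta$, and no close call occurs during the game. It is determined by the string of answers. By \eqref{eq:L2}, \eqref{eq:wald}, \eqref{eq:long} and Lemma \ref{lem:tv},
\[
\PP(\mathcal E)\geq1-C/K^2-C\sqrt\delta-o(1).
\]
On $\mathcal E$, the abandoned types have nonnegative surpluses whose sum is $\max_{s\leq t}X_s$. Hence $\sum_i|x_i|\leq K\sqrt m$, and Lemma \ref{lem:compare} applies at every time. Every abandoned type has $nh_j-g_j>\gamma h_j/\sqrt m$, so it is strictly less likely than a new type. A type still in use has $g_j-nh_j>\gamma h_j/\sqrt m$. Indeed, this holds just after its latest success, or after its first guess if it has had no success, and wrong guesses preserve it. So that type is strictly more likely than a new one.

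By induction on $t$, along each possible string in $\mathcal E$ a greedy player makes the guesses of the record rule, up to renaming the types. Such a string then has the same probability under both strategies. Let $K\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:greedy}]
By Lemmas \ref{lem:record} and \ref{lem:tv}, and since $\PP^\circ(R\geq n)\to0$, it is enough to find the limit for the record rule with unlimited piles. Convergence of moments then follows from Theorem \ref{thm:poisson}.

Let $m$ be fixed. The positions of the wins in a pile, divided by $N$, converge to $(U_1,\dots,U_m)$. Almost surely no $U_h$ equals $h/m$, finitely many blocks cover $[0,1]$, and no mark falls at $1$. The continuous mapping theorem gives $S\to S_\infty$.

Now let $m\to\infty$. Under $\QQ$, the process $X_{\lfloor sN\rfloor}/\sqrt m$ converges to $W$, and we may realize this as almost sure uniform convergence. The rescaled set of record times then converges in the Hausdorff metric to $\mathcal Z=\{s:W_s=M_s\}$. Indeed, every limit of record times lies in $\mathcal Z$. Conversely, $\mathcal Z$ is almost surely the support of $dM$, and any interval on which $M$ increases eventually contains a record time. The fractions $\tau_i$ are the gaps between record times. So, arranged in decreasing order, they converge to the lengths in \eqref{eq:Lambda}, and the last gap converges to $\tau_*$. Both families of lengths sum to one, and $\tau+\ln(1-\tau)=O(\tau^2)$ near zero. Hence $\sum_i\ln(1-\tau_i)$ converges as well.

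Each abandoned type has $0\leq x_i<1$, and these surpluses sum to $\max_tX_t$. Their contribution to $\sum_ix_i^2/(m(1-\tau_i))$ therefore vanishes. The last type has surplus $X_N-\max_tX_t$. By Lemma \ref{lem:density}, the density $\PP^\circ/\QQ$ converges to $\Lambda$. It is uniformly bounded on the set where $\max_i\tau_i\leq1-\delta$ and $\max_t|X_t|\leq K\sqrt m$.

Let $\chi$ be a continuous function of $\max_i\tau_i$ and $\max_t|X_t|/\sqrt m$, with values in $[0,1]$, which vanishes outside this set. Choose it equal to one when $\max_i\tau_i\leq1-2\delta$ and $\max_t|X_t|\leq K\sqrt m/2$. For bounded continuous $f$,
\[
\EE^\circ\big[f(X_N/\sqrt m)\,\chi\big]\longrightarrow\EE\big[f(W_1)\,\chi\,\Lambda\big].
\]
By \eqref{eq:L2} and \eqref{eq:long}, $\PP^\circ(\chi\neq1)\leq C/K^2+C\sqrt\delta$. Let $K\to\infty$ and $\delta\to0$, first with $f=1$. This shows that $\EE\Lambda=1$, and then gives the stated limit.

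It remains to find the tail. The density of $\xi$ is the standard normal density multiplied by $\EE[\Lambda\mid W_1=x]$. Given $W_1=x$, write $W_s=xs+B_s$ with $B$ a Brownian bridge. As $x\to\infty$, almost surely $\max_i\tau_i\leq2\max_s|B_s|/x\to0$ and $M_1-W_1\to0$. Since $\sum_i\tau_i=1$, we get $\Lambda\to\sqrt e$.

To take expectations, note that $\Lambda\leq C(1-\max_i\tau_i)^{-1/2}$. Let $x\geq1$ and $\eta\leq1/4$. If $\max_i\tau_i>1-\eta$, then $W_{1-\eta}\leq W_s$ for some $s\leq\eta$, and so $\max_{s\leq\eta}B_s-B_{1-\eta}\geq1/2$. This has probability at most $C\eta$. Thus $\Lambda$ is bounded in $L^{3/2}$, uniformly in $x\geq1$, and $\EE[\Lambda\mid W_1=x]\to\sqrt e$. Hence $\PP(\xi\geq x)\sim\sqrt e\,\overline\Phi(x)$. For a normal law, the ratio of the tail to $\overline\Phi(x)$ can only tend to $0$, $1$ or $\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem \ref{thm:opt} describes every limit point of the optimal score, but it does not show that there is only one. By Lemma \ref{lem:tv}, this is a question about the pile game, which is a bandit problem with a finite horizon. We expect that an optimal player there never returns to an abandoned pile, and leaves the current one when its surplus crosses a threshold depending on its age and on the time left. A proof would be the natural route to a limit law as in Theorem \ref{thm:greedy}. We have not found one.

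The assumption $n\gg\sqrt m$ plays two different roles. In Lemma \ref{lem:tv} it seems to be a matter of precision, and finer estimates on the $p_j$ may reduce it to $n\to\infty$. For the record rule it has a concrete meaning: the rule uses about $\sqrt m$ types, and needs new ones to be available. When $n$ is fixed, an answer about one type carries substantial information about the others, and the pile game is no longer the right approximation.

The constant produced by our proof of Theorem \ref{thm:poisson} is very large. The case $m=1$ shows that it must be at least $e$, and the greedy strategy gives the factor $\sqrt e$ in the Gaussian range. For the analysis of actual experiments, it would be useful to know whether $\PP(S\geq k)\leq e\,\PP(Z\geq k)$ holds for all $m$ and $n$ and all strategies.

\end{document}
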